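# Which families of maps detect Denjoy–Carleman regularity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe showed that quasianalytic Denjoy–Carleman regularity of a smooth function cannot be tested on curves. Rainer extended this to maps from lower-dimensional spaces. We consider an arbitrary family of maps, with sources of arbitrary dimensions, and prove that it can test regularity only if it satisfies a first-order condition, which we call ellipticity. For weights of moderate growth, ellipticity is also sufficient for all families in the plane, and for families with discrete fibres in every dimension. For linearly invariant families it is sufficient for every weight. An example in dimension five shows that it is not sufficient in general.

## 1. Introduction

A *weight* is a log-convex sequence $M=(M_j)$ with $M_0=M_1=1$ and $M_j^{1/j}\to\infty$. Put
$$[u]_j(x)=\sup_{|v|=1}|\partial_v^ju(x)|/j!.$$
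A smooth map $u$ is of class $C^M$ if, on each compact set, $[u]_j\le C^{j+1}M_j$ for some $C$ and all $j$. By polarization, these are the non-analytic Denjoy–Carleman classes of [J]. The weight is *quasianalytic* if $\sum M_j/((j+1)M_{j+1})=\infty$. It has *moderate growth* if $M_{i+j}\le C^{i+j}M_iM_j$. Denjoy's classes, given by $(\log(j+e))^{aj}$ with $0<a\le1$, have both properties.

Throughout, $n\ge2$. A *plot* is a $C^M$ map $p$ from an open subset of some $\mathbb R^m$ to $\mathbb R^n$. For a family $\mathcal P$ of plots, let
$$\mathcal A(\mathcal P)=\{f\in C^\infty(\mathbb R^n,\mathbb R): f\circ p\in C^M\text{ for all }p\in\mathcal P\}.$$
We say that $\mathcal P$ *tests* $C^M$ if every $f\in\mathcal A(\mathcal P)$ is $C^M$ near $0$.

### Previous results

For non-quasianalytic $M$, curves test $C^M$, by Kriegl, Michor and Rainer [KMR]. For quasianalytic $M$, the following families are known to fail.

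* **Curves.** This is Jaffe's theorem [J, Theorem 1.3].
* **All plots with $m<n$.** This is Rainer's theorem [R, Theorem 1]. His counterexample is $C^M$ off $0$ and lies outside any prescribed Denjoy–Carleman class.
* **The blowing-up of $0\in\mathbb R^2$.** For classes closed under differentiation, Belotto da Silva, Bierstone and Kiro [BBK] prove this, with sharp estimates for the loss of regularity.

In the positive direction, the composite function theorem of Belotto da Silva, Bierstone and Chow [BBC] gives regularity in a larger class, with weight $(M_{qj})_j$. The question of which subclasses of plots suffice for testing is raised in the introduction of [R].

### New results

A *piece* of $\mathcal P$ is a pair $(p,K)$, where $p\in\mathcal P$ and $K$ is a compact box with nonempty interior in the domain of $p$. For a unit vector $\xi$ and $c>0$, put
$$E_\xi(p,K,c)=p\big(\{t\in K:\ |dp(t)^T\xi|\ge c\}\big).$$

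**Definition.** The family $\mathcal P$ is *covering* if finitely many sets $p(K)$ cover a neighbourhood of $0$. It is *elliptic* if, for each unit $\xi$, finitely many sets $E_\xi(p,K,c)$ cover a neighbourhood of $0$.

Call $\mathcal P$ *tame* if all its pieces are definable in one polynomially bounded o-minimal expansion of the real field. **If $M$ is quasianalytic, every family is tame:** this is the theorem of Rolin, Speissegger and Wilkie [RSW]. Families of analytic plots are tame for every $M$.

**Theorem A.** *Let $M,N$ be weights and let $\mathcal P$ be a tame family of $C^M$ plots, of any cardinality.*

1. *Suppose $\mathcal P$ is not elliptic and $C^N\not\subset C^M$, that is, $\sup(N_j/M_j)^{1/j}=\infty$. Then some $f\in\mathcal A(\mathcal P)\cap C^N(\mathbb R^n)$ is real analytic off $0$ and is not $C^M$ near $0$.*
2. *Suppose $\mathcal P$ is not covering. Then some $f\in\mathcal A(\mathcal P)\cap C^N(\mathbb R^n)$ is real analytic off $0$ and has exactly the regularity $C^N$ at $0$: for every positive sequence $N'$, it is $C^{N'}$ near $0$ if and only if $\sup(N_j/N'_j)^{1/j}<\infty$.*

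**Theorem B.** *A tame family $\mathcal P$ tests $C^M$ if and only if it is elliptic, in each of the following cases.*

* (a) *$n=2$ and $M$ has moderate growth.*
* (b) *$M$ has moderate growth, and each $p\in\mathcal P$ either has discrete fibre $p^{-1}(0)$ or has rank $<n$ everywhere.*
* (c) *$A\circ p\in\mathcal P$ whenever $p\in\mathcal P$ and $A\in GL_n(\mathbb R)$.*

**Theorem C.** *There are a quasianalytic weight $M$ of moderate growth and a finite elliptic family of analytic plots in $\mathbb R^5$ that does not test $C^M$.*

Plots of rank $<n$ have null images, so they form a non-covering family. Thus Theorem A(2) contains the theorems of Jaffe and Rainer quoted above. Even for their families, it adds analyticity off $0$ and exactly prescribed regularity at $0$.

Theorem A(1) also applies to surjective maps. For quasianalytic $M$, it gives a single smooth function, not $C^M$ near $0$, which becomes $C^M$ after composition with each of the following:

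* every plot of rank $<n$;
* every plot whose differential vanishes on $p^{-1}(0)$;
* the blowing-up $(r,\omega)\mapsto r\omega$, where $\omega\in S^{n-1}$.

Indeed, the sets $E_\xi$ of the first kind are null, and those of the second kind are compact and omit $0$. Those of the third kind omit a truncated open cone around $\xi^\perp\setminus\{0\}$.

On the other hand, by Theorem B the two cusp maps $(s,st+t^3)$ and $(st+s^3,t)$ together test every class of moderate growth. Neither does so alone.

We do not determine the size of the loss for covering non-elliptic families, so the sharp estimates of [BBK] are not superseded.

**Sources of ideas.** Summing blocks centred at points that the plots avoid is Jaffe's idea. Our blocks are the Gaussian wave packets of the FBI transform, and a model-theoretic lemma replaces his flat curve. Section 5 is in the spirit of Journé's lemma [Jo], and adapts the Fourier method of Hurder and Katok [HK]. Section 6 uses a method of Belotto da Silva and Kiro [BK].

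## 2. Standard facts

Log-convexity gives
$$M_aM_b\le M_{a+b-1}\quad(a,b\ge1),\qquad M_aM_b\le M_2M_{a+b-2}\quad(a,b\ge2).\tag{1}$$
With Faà di Bruno's formula, this gives the usual pointwise composition estimate.

**(Comp)** If $[u]_j(p(t))\le BC^jM_j$ for $j\ge0$ and $[p]_j(t)\le C^jM_j$ for $j\ge1$, then $[u\circ p]_j(t)\le B(C')^jM_j$. Here $C'$ depends only on $C$ and the dimensions.

We also use Bernstein's growth estimate.

**(Poly)** A polynomial of degree $\le k$ that is bounded by $1$ on a real ball of radius $\varrho$ is bounded by $C(A,n)^k$ on the concentric complex ball of radius $A\varrho$. In one variable it is bounded by $e^{k/2}$ on the concentric disc of radius $\varrho/2$.

From o-minimality we use definable choice, $C^1$ cell decomposition, and uniform finiteness in definable families [D1]. We also use the valuation inequality [D2, §5].

**(Val)** Let $\mathcal R$ be a polynomially bounded o-minimal expansion of the real field, with field of exponents $\mathbb K\subset\mathbb R$. Let $F$ be an elementary extension generated over $\mathbb R$ by $i$ elements. Then the value group of the natural valuation of $F$ is an ordered $\mathbb K$-vector space of dimension $\le i$.

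## 3. Proof of Theorem A

The first lemma lets us treat uncountably many plots at once.

**Lemma 1.** *Let $\mathcal D$ be a family of subsets of $\mathbb R^d$, definable in a polynomially bounded o-minimal expansion of the real field. If $\mathcal D$ has the finite intersection property, then some sequence in $\mathbb R^d$ lies eventually in each member of $\mathcal D$.*

*Proof.* By compactness, an elementary extension contains a point $(b_1,\dots,b_d)$ satisfying the formulas that define the members of $\mathcal D$. Let $F_i$ be the definable closure of $\mathbb R\cup\{b_1,\dots,b_i\}$, with natural valuation $v$. Its residue field is $\mathbb R$.

By (Val), its value group has at most $i$ archimedean classes. By Hahn's theorem it embeds in lexicographic $\mathbb R^i$. Hence every monotone $\omega_1$-sequence in the value group is eventually constant, as is true in $\mathbb R$.

Suppose $(x_\alpha)_{\alpha<\omega_1}$ is strictly increasing in $F_i$. For fixed $\alpha$, the values $v(x_\beta-x_\alpha)$, $\beta>\alpha$, are nonincreasing, so they eventually equal some $\gamma_\alpha$. The $\gamma_\alpha$ are nondecreasing, so they equal some $\gamma$ for $\alpha\ge\alpha_0$.

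Choose $u>0$ with $v(u)=\gamma$. For $\beta>\alpha_0$, the residues of $(x_\beta-x_{\alpha_0})/u$ are nondecreasing real numbers, hence constant from some $\alpha_1>\alpha_0$ on. Then $v(x_\beta-x_{\alpha_1})>\gamma$ for all $\beta>\alpha_1$. This contradicts $\gamma_{\alpha_1}=\gamma$.

It follows that every subset of $F_i$ has countable cofinality and coinitiality. By o-minimality, the type of $b_{i+1}$ over $F_i$ is determined by an equation or a cut. It is therefore generated by countably many formulas $\psi(b_1,\dots,b_i,y)$.

By induction on $i$, the type of $(b_1,\dots,b_i)$ over $\mathbb R$ is countably generated. Indeed, any formula $\varphi(b_1,\dots,b_i,y)$ satisfied by $b_{i+1}$ follows from a finite conjunction of the $\psi$'s, and this implication belongs to the type of $(b_1,\dots,b_i)$.

So there are nonempty definable sets $D_1\supset D_2\supset\cdots$ in $\mathbb R^d$ such that each member of $\mathcal D$ contains some $D_k$. Choose one point in each $D_k$. ∎

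Fix a unit vector $\xi$. For $|a|\le1$, $\lambda>0$ and $0<\delta\le1$, define
$$\Phi(y)=i\xi\cdot y-y\cdot y,\qquad g_{a,\lambda}(x)=e^{\lambda\Phi(x-a)},$$
$$T_M(\lambda)=\max_{j\ge0}\frac{\lambda^j}{j!M_j},\qquad B(\delta)=\max_{j\ge0}\frac{(4/\delta^2)^j}{M_j}.$$
For any weight $N$, comparing consecutive terms gives
$$T_N(\lambda)=\frac{\lambda^j}{j!N_j}\quad\text{when }\lambda=(j+1)N_{j+1}/N_j.\tag{2}$$

**Lemma 2.** *Let $g=g_{a,\lambda}$, let $(p,K)$ be a piece, and let $t\in K$ and $0<\delta\le\varepsilon\le1$. The following hold with constants $C$ independent of $a,\lambda,\delta,\varepsilon,t,j$.*

1. *$i^{-j}\partial_\xi^jg(a)$ is real and at least $\lambda^j$.*
2. *On each compact set, $[g]_j\le C^jT_N(\lambda)N_j$.*
3. *$|g(x+w)|\le1$ for real $x$ with $|x-a|\ge\delta$ and complex $w$ with $|w|\le\delta^2/4$.*
4. *If $|p(t)-a|\ge\delta$, then $[g\circ p]_j(t)\le C^jB(\delta)M_j$.*
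5. *If $|p(t)-a|\le\delta$ and $|dp(t)^T\xi|\le\varepsilon$, then $[g\circ p]_j(t)\le C^jB(\delta)T_M(\varepsilon\lambda)M_j$.*

*Proof.* Part 1 follows from $g(a+s\xi)=\exp(\lambda(is)+\lambda(is)^2)$.

For part 3, put $y=x-a$. Then
$$\operatorname{Re}\Phi(y+w)\le-|y|^2+|w|+2|y||w|+|w|^2\le|y|^2\left(-1+\tfrac14+\tfrac12+\tfrac1{16}\right)\le0.$$
Cauchy's estimate now gives $[g]_j(x)\le(4/\delta^2)^j\le B(\delta)M_j$. Part 4 follows by (Comp).

For parts 2 and 5, note that if $\operatorname{Re}b_0\le0$ and $j\ge1$, the coefficient of $s^j$ in $\exp(\lambda\sum b_ls^l)$ has modulus at most
$$\sum_{q=1}^j\ \sum_{\substack{l_1+\dots+l_q=j\\ l_i\ge1}}\frac{\lambda^q}{q!}|b_{l_1}\cdots b_{l_q}|.\tag{3}$$
This sum has $2^{j-1}$ terms. For the series of $\Phi(x+sv-a)$ we have $|b_l|\le C^l$. Since $\lambda^q/q!\le T_N(\lambda)N_j$, part 2 follows.

For part 5, use the Taylor series of $\Phi(p(t+sv)-a)$. Here $|b_1|\le C\varepsilon$ and $|b_l|\le C^lM_l$. Consider a term of (3) in which exactly $r$ of the $l_i$ exceed $1$. If $r=0$, it is at most $C^j(\varepsilon\lambda)^j/j!\le C^jT_M(\varepsilon\lambda)M_j$. If $r\ge1$, then by (1) it is at most
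$$C^j\,\frac{(\varepsilon\lambda)^q}{q!}\,\varepsilon^{-r}M_2^{r-1}M_{j-q-r+2}
\le(CM_2)^j\,T_M(\varepsilon\lambda)B(\delta)\,M_qM_rM_{j-q-r+2}.$$
By (1) again, the product of the last three factors is at most $M_j$. ∎

**Lemma 3.** *Let $(u_k)$ be a bounded sequence in $C^\infty(\mathbb R^n,\mathbb R)$, and let points $a_k$ and orders $j_k$ be given. There are $\theta_k\in[0,2^{-k}]$ such that $f=\sum\theta_ku_k$ satisfies*
$$[f]_{j_k}(a_k)\ge8^{-k}[u_k]_{j_k}(a_k)\quad\text{for all large }k.$$

*Proof.* Choose the $\theta_k$ independently and uniformly. Differentiate in a direction that attains $[u_k]_{j_k}(a_k)$, and condition on all coefficients except $\theta_k$. The $k$-th inequality can fail only for $\theta_k$ in an interval of length $2\cdot8^{-k}$, hence with probability at most $2\cdot4^{-k}$. Apply the Borel–Cantelli lemma. ∎

**Proof of Theorem A(1).** Choose $\xi$ for which ellipticity fails. In $\mathbb R^{n+2}$, consider the definable sets
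$$Z_l=\{(a,\varepsilon,\delta):0<\delta\le\varepsilon<1/l,\ |a|<1/l\},\qquad l\ge1,$$
$$D_{p,K}=\{(a,\varepsilon,\delta):\ |dp(t)^T\xi|\le\varepsilon\text{ for all }t\in K\text{ with }|p(t)-a|\le\delta\}.$$
They have the finite intersection property. Given finitely many pieces and a small $\varepsilon$, choose a small $a$ outside the compact sets $E_\xi(p,K,\varepsilon)$. Then choose $\delta\le\varepsilon$ smaller than the distance from $a$ to those sets.

Lemma 1 gives a sequence $(a_k,\varepsilon_k,\delta_k)\to0$ in $Z_1$ that lies eventually in every $D_{p,K}$.

Fix $k$. As $\lambda\to\infty$, the ratio $T_M(2\varepsilon_k\lambda)/T_M(\varepsilon_k\lambda)$ tends to infinity, because the maximizing index does. The ratio $T_M(2\varepsilon_k\lambda)/T_N(\lambda)$ is unbounded, because at the points in (2) it is at least $(2\varepsilon_k)^jN_j/M_j$. We can therefore choose $\lambda_k$ so that
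$$c_k:=\frac1{B(\delta_k)T_M(\varepsilon_k\lambda_k)+T_N(\lambda_k)}\quad\text{satisfies}\quad c_kT_M(2\varepsilon_k\lambda_k)\ge k8^k.$$
Let $j_k$ attain the maximum defining $T_M(2\varepsilon_k\lambda_k)$, and put $u_k=c_k\operatorname{Re}(i^{-j_k}g_{a_k,\lambda_k})$.

By Lemma 2(2), the $u_k$ satisfy uniform $C^N$ bounds on compact sets. So Lemma 3 applies, and its function $f$ is $C^N$. By Lemma 2(3), $f$ is analytic off $0$.

For each piece $(p,K)$, Lemma 2(4,5) gives $[u_k\circ p]_j\le C^jM_j$ on $K$ for all large $k$. The finitely many remaining $u_k$ are analytic. Hence $f\in\mathcal A(\mathcal P)$.

Finally, Lemma 2(1) gives
$$[f]_{j_k}(a_k)\ge k(2\varepsilon_k)^{-j_k}M_{j_k}$$
for large $k$. Since $a_k\to0$ and $\varepsilon_k\to0$, the function $f$ is not $C^M$ near $0$. ∎

**Proof of Theorem A(2).** Fix any $\xi$, and replace $D_{p,K}$ by $\{\operatorname{dist}(a,p(K))\ge\delta\}$. The finite intersection property holds because $\mathcal P$ is not covering. Lemma 1 gives a sequence as before.

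Put $\lambda_k=(k+1)N_{k+1}/N_k$ and $c_k=1/T_N(\lambda_k)$. Then $c_k\to0$. By repeating each term of the sequence sufficiently often, we may assume $c_kB(\delta_k)\le1$ for large $k$.

Define $u_k$ and $f$ as before, with $j_k=k$. By Lemma 2(2–4), $f$ lies in $C^N\cap\mathcal A(\mathcal P)$ and is analytic off $0$. By (2) and Lemma 2(1), $[f]_k(a_k)\ge8^{-k}N_k$ for all large $k$. This gives the assertion about $N'$. ∎

Taking $N=M^2$ in Theorem A(1) proves necessity in Theorem B.

## 4. Sufficiency for invariant families

Let $\mathcal P$ be elliptic and let $f\in\mathcal A(\mathcal P)$. A finite cover that works for $\xi$ works for nearby vectors after halving the constants $c$. By compactness of the sphere, there are finitely many pieces $(p_i,K_i)$, a ball $V$ about $0$, and $c_0>0$ with the following property.

**(E)** For every $x\in V$ and every unit $\xi$, there is a curve $\gamma(s)=p_i(t+se_l)$, with $t\in K_i$, such that $\gamma(0)=x$ and $|\xi\cdot\gamma'(0)|\ge c_0$.

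We call $p_i(t+se_l)$ the *test curve* of *type* $(i,l)$ and *parameter* $t$. Test curves, and their compositions with $f$, satisfy uniform $C^M$ bounds on a fixed interval about $s=0$.

**Proof of Theorem B(c).** The closed sets
$$\{A:[f\circ A\circ p_i]_j\le C^{j+1}M_j\text{ on }K_i\text{ for all }i,j\},\qquad C\in\mathbb N,$$
cover $GL_n(\mathbb R)$. By Baire's theorem, one has an interior point $A_0$. Replacing $f$ by $f\circ A_0$, we may assume that these bounds hold uniformly for $\|A-I\|\le\eta$.

Fix $x\in V$ and a unit $\xi\perp x$. Take $\gamma$ from (E), and put $\varphi=\xi\cdot\gamma$. Then $\varphi(0)=0$ and $|\varphi'(0)|\ge c_0$. All constants below are independent of $x$.

We claim that $[\varphi^{-1}]_k(0)\le C^kM_k$. For $k\ge2$ put $\rho=M_k^{-1/(k-1)}$, so that $M_j\le\rho^{1-j}$ for $1\le j\le k$. The degree $k$ Taylor polynomial of $\varphi(\rho s)/\rho$ has $j$-th coefficient bounded by $C^j$, and linear coefficient of modulus at least $c_0$. Its inverse is holomorphic and uniformly bounded on a fixed disc. Cauchy's estimate for the $k$-th coefficient of that inverse proves the claim.

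Put $\hat\gamma=\gamma\circ\varphi^{-1}$, so that $\xi\cdot\hat\gamma(s)=s$. Define mutually inverse local maps
$$\Psi(y)=\hat\gamma(\xi\cdot y)+y-(\xi\cdot y)\xi,\qquad \Psi^{-1}(z)=z-\hat\gamma(\xi\cdot z)+(\xi\cdot z)\xi.$$
Then $\Psi(0)=x$. For $w\perp\xi$ we have $\Psi(s(\xi+w))=(I+w\xi^T)\hat\gamma(s)$.

Let $H_j$ be the degree $j$ homogeneous Taylor term of $f\circ\Psi$ at $0$. By (Comp), $|H_j(\xi+w)|\le C^{j+1}M_j$ for $w\perp\xi$ with $|w|\le\eta$. By homogeneity this bound holds on a fixed ball about $\xi/2$. By (Poly) it holds on the unit ball, with a larger $C$. Composing with $\Psi^{-1}$ gives $[f]_j(x)\le C^{j+1}M_j$. ∎

## 5. Sufficiency in the plane and for discrete fibres

Assume (a) or (b), and keep the notation of Section 4. In case (b), nowhere dense sets can be omitted from a finite closed cover of an open set. So we may discard the plots of rank $<n$. After shrinking $V$, we may then assume that each $p_i^{-1}(0)\cap K_i$ is finite and nonempty.

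Put $\mu_k=M_k^{1/k}$. This sequence is nondecreasing, and moderate growth gives $\mu_{2k}\le C\mu_k$. Hence, for some $d$,
$$\mu_k\le C(1+k/j)^d\mu_j\qquad(j,k\ge1).\tag{4}$$

Our aim is to approximate $f$ within $e^{-k}$, by polynomials of degree $k$, on all balls of radius $c/\mu_k$ near $0$. We first find a much better approximation on a nearby ball where the test curves form an almost straight grid. We then propagate it.

### 5.1. Truncation

Multiply $f$ by a small constant so that $\|f\|_{C^{n+2}(V)}\le1$ and $[f\circ\gamma]_j\le\frac12C^jM_j$ for all test curves. For an integer $\nu$, let $\tilde\gamma$ and $U_\gamma$ be the Taylor polynomials of degree $<\nu$ of $\gamma$ and $f\circ\gamma$ at $s=0$.

Put $\rho_\nu=c_1/\mu_\nu$, with $c_1$ small. For large $\nu$ we have
$$|U_\gamma(s)|\le1,\qquad|\tilde\gamma''(s)|+|\partial_t\tilde\gamma'(s)|\le C\qquad(s\in\mathbb C,\ |s|\le\rho_\nu),\tag{5}$$
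$$|f(\tilde\gamma(s))-U_\gamma(s)|\le e^{-\nu}\qquad(s\in\mathbb R,\ |s|\le\rho_\nu).\tag{6}$$
Indeed, $C^jM_j\rho_\nu^j\le e^{-2j}$ for $j\le\nu$. Moderate growth gives uniform $C^M$ bounds for $\gamma''$ and $\partial_t\gamma'$, so (5) follows by summation. Taylor's formula and the local Lipschitz continuity of $f$ give (6).

### 5.2. Approximation on an almost straight grid

Given $h\in\{1,\dots,n\}$, we write $X=(x,y)$, where $x=X_h$ and $y$ lists the other coordinates.

**Lemma 4.** *There are $\sigma,\theta\in(0,1/4)$, depending only on $n$, with the following property. For every $L\ge1$ there are $R\ge2$, an integer $L'\ge L$, and $k_0$ such that the following holds for $k\ge k_0$ and $\nu=L'k$.*

*Let $\|u\|_{C^{n+2}([-2,2]^n)}\le1$. Suppose that for each $h$ there are $C^1$ maps $q(x,a)\in\mathbb C^{n-1}$ and $U(x,a)\in\mathbb C$ on $\{x\in\mathbb C:|x|\le R\}\times[-1,1]^{n-1}$, holomorphic in $x$ and real for real $x$, such that*
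$$\|q-a\|_{C^1}\le\theta,\qquad|U|\le1,\qquad|u(x,q(x,a))-U(x,a)|\le e^{-\nu}\ \text{ for }x\in[-1,1].$$
*Then some polynomial $P$ of degree $\le k$ satisfies $|u-P|\le e^{-Lk}$ on $[-\sigma,\sigma]^n$.*

*Proof.* Fix a smooth cutoff $\chi$, equal to $1$ on $[-\frac12,\frac12]^n$ and supported in $[-\frac34,\frac34]^n$. Put $G=\chi ue^{-\nu|X|^2}$ and $J=\det\partial_aq$. The function $J$ is bounded and holomorphic in $x$.

For small $\theta$ and real $x$, the map $q(x,\cdot)$ is injective, has $J>0$, and covers $[-\frac34,\frac34]^{n-1}$. The Gaussian is at most $e^{-\nu/4}$ wherever $\chi\ne1$. Thus, for $x\in[-1,1]$ and bounded continuous $\phi$,
$$\int G(x,y)\phi(y)\,dy=\int Ue^{-\nu(x^2+q\cdot q)}\phi(q)J\,da+O(e^{-\nu/4}\|\phi\|_\infty).\tag{7}$$

*Step 1: high frequencies are small.* Let $|\zeta|_\infty\ge3\nu$. Choose $h$ with $|\zeta_h|=|\zeta|_\infty$, and write $\zeta=(\zeta_h,\zeta')$. By (7),
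$$\hat G(\zeta)=\int\!\!\int_{-1}^1UJ\,e^{-\nu(x^2+q\cdot q)-i(\zeta_hx+\zeta'\cdot q)}\,dx\,da+O(e^{-\nu/4}).$$
Replace $[-1,1]$ by the other three sides of the rectangle
$$|\operatorname{Re}x|\le1,\qquad\operatorname{Im}x=-\tau\operatorname{sgn}\zeta_h,\qquad0\le\tau\le\tfrac12.$$
There $|\operatorname{Im}q|\le C\theta\tau$. For small $\theta$, the real part of the exponent is therefore at most
$$-\nu(\operatorname{Re}x)^2+2\nu\tau^2-\tau|\zeta_h|/2.$$
This is at most $-\nu/4$ on all three sides, so $|\hat G(\zeta)|\le Ce^{-\nu/4}$.

Integration by parts also gives $|\hat G(\zeta)|\le C(\nu/|\zeta|)^{n+2}$. Put $\beta=1/(16(n+2))$. A weighted geometric mean of the two bounds gives $|\hat G(\zeta)|\le Ce^{-4\beta\nu}(\nu/|\zeta|)^{n+1}$. Hence, for large $\nu$,
$$\int_{|\zeta|_\infty\ge3\nu}|\hat G|\le e^{-3\beta\nu}.\tag{8}$$

*Step 2: approximation along straight lines.* Now fix any $h$. Let $D(y)=\prod_i\sin(3\nu y_i)/(\pi y_i)$, whose Fourier transform is the indicator of $[-3\nu,3\nu]^{n-1}$. By (8), convolution with $D$ in the variable $y$ changes $G$ by at most $e^{-3\beta\nu}$.

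Put $\sigma=\sqrt{\beta/n}$. Apply (7) with $\phi=D(y-\cdot)$ and multiply by $e^{\nu|X|^2}$. For large $\nu$ we obtain $|u-I|\le e^{-\beta\nu}$ on $[-\sigma,\sigma]^n$, where
$$I(x,y)=e^{\nu|y|^2}\int Ue^{-\nu q\cdot q}D(y-q)J\,da.$$
For $y\in[-\sigma,\sigma]^{n-1}$, this function is holomorphic in $|x|<R$ and bounded by $e^{C_0\nu}$. The constant $C_0$ depends only on $n$, and in particular not on $R$.

Choose $L'=\lceil2L/\beta\rceil$ and $R=e^{n(C_0+\beta)L'}$. Truncating the Taylor series of $I$ in $x$ at degree $\lfloor k/n\rfloor$ makes an error of at most $2e^{C_0\nu}R^{-k/n}=2e^{-\beta\nu}$ for $|x|\le1$. So on $[-\sigma,\sigma]^n$, the function $u$ is within $3e^{-2Lk}$ of a function that is polynomial of degree $\le k/n$ in $X_h$.

*Step 3: combining the variables.* Let $\Pi_h$ be interpolation in $X_h$ at the $\lfloor k/n\rfloor+1$ Chebyshev nodes of $[-\sigma,\sigma]$. Its norm is $O(k)$, so Step 2 gives $|u-\Pi_hu|\le Cke^{-2Lk}$. Telescoping gives $|u-\Pi_1\cdots\Pi_nu|\le Ck^ne^{-2Lk}$. Take $P=\Pi_1\cdots\Pi_nu$. ∎

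### 5.3. Finding a grid

The following lemma is where we use $n=2$ or discreteness of the fibres.

**Lemma 5.** *There is $C_1\ge1$ such that for every $\vartheta\in(0,1)$ there is $b>0$ with the following property. Whenever $|z|\le b$ and $0<r_0\le b$, there are $r\in[br_0,r_0]$ and affine coordinates*
$$X\mapsto z+r(w+AX),\qquad|w|,\ \|A\|,\ \|A^{-1}\|\le C_1,$$
*such that for each $h$ there is a family $(\gamma_a)_{a\in[-1,1]^{n-1}}$ of test curves of one type, satisfying:*

* *The parameter $t(a)$ is $C^1$, and $\|Dt\|\le C_1\vartheta$.*
* *The point $\gamma_a(0)+rs\gamma_0'(0)$ has coordinates $(\alpha s+\ell(a),a)$. Here $C_1^{-1}\le|\alpha|\le C_1$, and $\ell$ is affine with coefficients bounded by $C_1$.*

*Proof in case (a).* Fix a finite $\eta$-net $\Xi$ in the unit circle, with $\eta$ small. For $\xi\in\Xi$, let $\xi^\perp$ be a perpendicular unit vector. For $z$ near $0$ and $0<u<u_0$, use (E) to choose a test curve starting at $z+u\xi^\perp$ with $|\xi\cdot\gamma'(0)|\ge c_0$. Make the choice definable in $(z,u)$, and call its parameter $t(u)$.

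Uniformly in $z$, the interval $(0,u_0)$ splits into boundedly many points and open intervals on which the type is constant and $t$ is $C^1$ with monotone components. Hence $\int|t'|\,du\le C$.

Consider the set consisting of the division points and the points where $u|t'(u)|>\vartheta$. It has boundedly many components, and its measure for $du/u$ is at most $C/\vartheta$. So the number of intervals $[r,3r]$, $r=4^{-j}r_0$, that meet it is bounded in terms of $\vartheta$. For small $b$, some $r\in[br_0,r_0]$ therefore gives an interval that avoids these sets for all $\xi\in\Xi$.

Set $u=(2+a)r$. For each $\xi\in\Xi$ this gives a family with $|dt/da|\le\vartheta$. Let $v_\xi$ be its initial velocity at $a=0$. Then $|v_\xi|\le C$ and $|v_\xi\cdot\xi|\ge c_0$.

Fix $\xi_1\in\Xi$, and choose $\xi_2\in\Xi$ within $\eta$ of a unit normal to $v_{\xi_1}$. For small $\eta$ we have $|\det(v_{\xi_1},v_{\xi_2})|\ge c_0^2/2$. Define affine coordinates by
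$$X_2\big(z+r((2+a)\xi_1^\perp+sv_{\xi_1})\big)=a,\qquad X_1\big(z+r((2+a)\xi_2^\perp+sv_{\xi_2})\big)=a.$$
The three transversality bounds give the assertion, with $C_1$ independent of $\vartheta$.

*Proof in case (b).* At each $x\in V$, apply (E) $n$ times, each time with $\xi$ orthogonal to the velocities already chosen. This gives test curves $\gamma^1,\dots,\gamma^n$ starting at $x$, whose initial velocities have determinant of modulus at least $c_0^n$. Choose them definably in $x$.

Let $t_h$ be their parameters. Choose definably a point $t_h^0$ nearest to $t_h$ in the corresponding finite set $p_i^{-1}(0)\cap K_i$. Call the list of types and points $t_h^0$ the *label* of $x$. There are finitely many labels. By compactness, $|t_h-t_h^0|\le\vartheta$ for $x$ sufficiently close to $0$.

Take $b$ small and $r=r_0$. Pad the parameters with zeros to a common dimension. The maps
$$\tau(Y)=\vartheta^{-1}\big((t_h-t_h^0)(z+rY)\big)_{h=1}^n,\qquad Y\in[-1,1]^n,$$
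are uniformly bounded and belong to one definable family, with parameters $(z,r,\vartheta)$. Off a null set, the label is locally constant and $\tau$ is $C^1$. On each line parallel to an axis, the components of $\tau$ have boundedly many intervals of monotonicity. Hence $\int\|D\tau\|\le C$, with $C$ independent of $(z,r,\vartheta)$.

Let $Z$ be the set of points near which the label is constant and $\tau$ is $C^1$, and at which $\|D\tau\|\le C$. By Chebyshev's inequality, $Z$ has measure at least $1$.

We claim that $Z$ contains a cube of fixed side $c>0$. By uniform finiteness, replacing $Z$ by $\{Y:Y+[0,c]e_1\subset Z\}$ loses measure $O(c)$. The new sets again form a definable family, with $c$ as an extra parameter. Repeat with $e_2,\dots,e_n$. For small $c$ the final set is nonempty, which proves the claim.

Let $w$ be the centre of this cube. Let the columns of $A$ be $c'$ times the $n$ velocities at $z+rw$, where the fixed constant $c'$ is so small that $w+A[-1,1]^n$ lies in the cube. For each $h$, let $\gamma_a$ be the $h$-th curve at the point with coordinates $(0,a)$. The assertion holds with $\alpha=1/c'$ and $\ell=0$. ∎

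### 5.4. Propagation

Balls below are closed, and $\nu$ is large enough for (5) and (6).

**Lemma 6.** *There are $\kappa,\omega\in(0,1)$ and $C_2>0$, independent of $k,\nu,L$, with the following property. Suppose $B(x_0,2\varrho)\subset V$, $\varrho\le\rho_\nu$, $k\ge1$ and $0\le Lk\le\nu$. If $\deg P\le k$ and $|f-P|\le e^{-Lk}$ on $B(x_0,\varrho)$, then*
$$|f-P|\le e^{-(\omega L-C_2)k}\quad\text{on }B(x_0,(1+\kappa)\varrho).$$

*Proof.* Let $\varrho\le|x-x_0|\le(1+\kappa)\varrho$. Apply (E) at $x$ with $\xi=(x-x_0)/|x-x_0|$. Reversing $s$ if necessary, assume $\xi\cdot\gamma'(0)\le-c_0$. By (5),
$$|\tilde\gamma(s)-x_0|^2\le(1+\kappa)^2\varrho^2-2c_0\varrho s+Cs^2\qquad(0\le s\le\varrho).$$
Fix $\tau$ small, and then $\kappa$ small. Then $\tilde\gamma(s)\in B(x_0,\varrho)$ for $s\in[\tau\varrho,2\tau\varrho]$.

By (6), the polynomial $U_\gamma-P\circ\tilde\gamma$ is bounded by $2e^{-Lk}$ on this segment. By (5) and (Poly), it is bounded by $C^k$ on the disc $|s|\le\varrho$. Its value at $0$ is $f(x)-P(x)$. Apply the two-constants theorem in the slit disc, with $\omega$ the harmonic measure of the segment at $0$. ∎

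### 5.5. Proof of Theorem B(a,b)

Choose constants in the following order.

1. Let $m$ be the least integer with $(1+\kappa)^m\sigma/C_1\ge C_1+1$.
2. Choose $L$ so large that $m$ iterations of $L\mapsto\omega L-C_2$ leave a value at least $1$.
3. Take $R$ and $L'$ from Lemma 4.
4. Choose $S\ge2(C_1+1)$ so that $|(x-\ell(a))/\alpha|\le S-1$ whenever $|x|\le R$ and $\alpha,\ell,a$ are as in Lemma 5.
5. Choose $\vartheta$ small in terms of $S,C_1,\theta$, and take $b$ from Lemma 5.

Let $|z|\le b$ and let $k$ be large. Put $\nu=L'k$ and $r_0=\rho_\nu/S$, and apply Lemma 5.

For each $h$, let $\Gamma(s,a)$ be the $X$-coordinates of $\tilde\gamma_a(rs)$, for complex $|s|\le S$. By (5), the $C^1$ distance from $\Gamma$ to $(\alpha s+\ell(a),a)$ is at most $CS^2(\vartheta+r)$.

For small $\vartheta$ and large $k$, the contraction principle therefore solves $\Gamma_h(s,a)=x$ for all $|x|\le R$. The solution $s(x,a)$ is $C^1$ with bounded derivatives, holomorphic in $x$, and real for real $x$. Write
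$$\Gamma(s(x,a),a)=(x,q(x,a)),\qquad U(x,a)=U_{\gamma_a}(rs(x,a)).$$
Then $\|q-a\|_{C^1}\le\theta$. By (5) and (6), Lemma 4 applies to $u(X)=f(z+r(w+AX))$.

We obtain a polynomial $P_k$ of degree $\le k$ with $|f-P_k|\le e^{-Lk}$ on $B(z+rw,\sigma r/C_1)$. Apply Lemma 6 $m$ times; all radii involved are at most $Sr\le\rho_\nu$. This gives $|f-P_k|\le e^{-k}$ on $B(z,r)$. Since $r\ge b\rho_{L'k}/S$, (4) yields
$$|f-P_k|\le e^{-k}\quad\text{on }B(z,c/\mu_k),\qquad k\ge k_1,\tag{9}$$
where $c$ and $k_1$ do not depend on $z$.

Fix $j\ge1$. We first check that $[f-P_k]_j(z)\to0$. By Markov's inequality and (4), the derivatives of order $j+1$ of $f-P_k$ along diameters of the ball in (9) grow at most polynomially in $k$. Compare the $j$-th derivative at $z$ with a $j$-th difference quotient of step $e^{-k/(j+1)}$. Both the quotient and the error tend to zero.

Next, (9) and the one-variable case of (Poly) give
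$$[P_k-P_{k-1}]_j(z)\le4e^{-k/2}(2\mu_k/c)^j\qquad(k>k_1).$$
Also $[P_{k_1}]_j(z)\le C^{j+1}$. Summing and using (4), we get
$$[f]_j(z)\le C^{j+1}M_j\Big(1+\sum_ke^{-k/2}(1+k/j)^{dj}\Big).$$
Since $(1+u)^d\le Ce^{u/4}$ for $u\ge0$, the bracket is at most $C^{j+1}$. The constants are uniform for $|z|\le b$, so $f$ is $C^M$ near $0$. ∎

## 6. Proof of Theorem C

On $\mathbb R^5=\mathbb R^4\times\mathbb R$, put $\pi(x,z)=(x,z^2)$ and $Q=|\pi|^2=|x|^2+z^4$. Division by polynomials of this kind loses Gevrey regularity, a phenomenon analysed by Thilliez (see the account in [BK]). We construct an elliptic family that does not see this loss.

**Step 1: planes on which two quadratic forms are proportional.** Let $H=\mathbb R^4\times\{0\}$. Take $u_0\in S^4$ and $v_0\notin\mathbb Ru_0$. Choose $w_1,w_2\in H$ so that $u_0,v_0,w_1,w_2$ are independent. Choose a symmetric bilinear form $B$ whose restriction to $\operatorname{span}(u_0,v_0)$ is zero, with
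$$B(u_0,w_1)=B(v_0,w_2)=1,\qquad B(u_0,w_2)=B(v_0,w_1)=0.$$
Consider the equations
$$B(u,v)=B(u,u)\,u\cdot v,\qquad B(v,v)=B(u,u)|v|^2$$
for $v\in v_0+\operatorname{span}(w_1,w_2)$. Their Jacobian at $(u_0,v_0)$ is $\operatorname{diag}(1,2)$. So they have an analytic solution $v(u)\in v_0+H$ for $u\in S^4$ near $u_0$, with $v(u_0)=v_0$. It satisfies
$$B(y,y)=B(u,u)|y|^2\qquad\text{for }y\in\operatorname{span}(u,v(u)).\tag{10}$$

**Step 2: the family.** Let $\Sigma=\{Q=1\}$, a compact analytic hypersurface. For $(\omega,\zeta)\in\Sigma$, put $u=\pi(\omega,\zeta)\in S^4$. Near each point of $\Sigma$, apply Step 1 to five vectors $v_0$: four forming a basis of $H$, and one with last coordinate $1$. In local analytic coordinates on $\Sigma$, define
$$p(\rho,\omega,\zeta,s)=\begin{cases}(\rho^2\omega+sv'(u),\ \rho\zeta)&\text{if }v=(v',0),\\ (\rho^2\omega+(2\rho\zeta s+s^2)v'(u),\ \rho\zeta+s)&\text{if }v=(v',1).\end{cases}$$
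At $s=0$ the five plots pass through $(\rho^2\omega,\rho\zeta)$, and their $s$-derivatives form a basis of $\mathbb R^5$. By compactness of $[0,1]\times\Sigma$, finitely many of these plots form an elliptic family $\mathcal P$.

Let $W_0(y)$ be the product of the finitely many quadratic forms $B(y,y)$ used, and put $W=W_0\circ\pi$. In both cases $\pi\circ p\in\operatorname{span}(u,v(u))$. By (10), $W\circ p$ is an analytic multiple of $Q\circ p$. Thus, for every weight $M$,
$$F\in C^\infty,\quad QF\in C^M\quad\Longrightarrow\quad WF\in\mathcal A(\mathcal P).\tag{11}$$

**Step 3: a Gevrey example.** Put $g=W/Q$. The irreducible form $|y|^2$ divides no factor of $W_0$. Hence the rational function $g(\cdot,1)$ is not a polynomial, and so is not entire. For some $c>0$ we therefore have $[g(\cdot,1)]_j(0)\ge c^j$ for infinitely many $j$. Moreover, $g(x,z)=z^dg(x/z^2,1)$ for some integer $d$.

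Let $\psi(z)=\exp(-z^{-3/2})$ for $z>0$, and $\psi(z)=0$ otherwise. It satisfies the standard Gevrey bounds $[\psi]_j\le C^{j+1}j!^{2/3}$ on $\mathbb R$. The quotient $\psi/Q$ is smooth because $Q\ge z^4$. For infinitely many $j$,
$$[\psi g]_j(0,j^{-2/3})\ge(c/e)^jj^{4j/3-2d/3}.$$
Thus $W\psi/Q$ is not of class $C^{(j!)}$ near $0$.

**Step 4: a quasianalytic weight.** Following the method of [BK], we alternate Gevrey growth with plateaux, and replace Gevrey blocks by entire ones.

Write $m_j=M_{j+1}/M_j$, with $m_0=1$. At each index we take either $m_j=\frac{j+1}jm_{j-1}$ (growth) or $m_j=m_{j-1}$ (plateau). Then $M$ is log-convex and $M_j/j!$ is log-concave, so $M_{i+j}\le2^{i+j}M_iM_j$.

At stage $k$, finitely many terms of $M$ are fixed. Extend them provisionally by growth at all further indices, obtaining a weight $M'$ with $C^{M'}=C^{(j!)}$. We claim that there are an entire function $F_k$, real on $\mathbb R^5$, an order $j_k$, and a point $a_k$ with $|a_k|<1/k$, such that
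$$\|F_k\|_{C^k(B(0,k))}<1,\qquad\sup_j\sup_{B(0,k)}\frac{[QF_k]_j}{M'_j}<1,\qquad[WF_k]_{j_k}(a_k)>8^kk^{j_k+1}M'_{j_k}.\tag{12}$$

By Step 3, the smooth function $\eta\psi(z)/Q$ satisfies (12) for small $\eta>0$ and suitable $j_k,a_k$. We may require the middle bound on all of $\mathbb R^5$. Then $\eta\psi(z-\epsilon)/Q$ also satisfies (12) for small $\epsilon>0$, since it converges to $\eta\psi/Q$ in $C^\infty$.

This shifted function is of class $C^{(j!^{2/3})}$, because $Q\ne0$ on its support. Multiply it by a cutoff of that class equal to $1$ near $B(0,k)$, and convolve with narrow Gaussians. The resulting entire functions converge in $C^\infty$ and satisfy uniform bounds $C^{j+1}j!^{2/3}$. Since $(j!^{2/3}/M'_j)^{1/j}\to0$, they eventually satisfy (12). This proves the claim.

As $QF_k$ is entire, $[QF_k]_j\le1$ on $B(0,k)$ for all $j$ beyond some index. Fix $M=M'$ beyond that index and beyond $j_k$, continuing until $m_j\ge k$. Then insert a plateau long enough to increase $\sum1/((j+1)m_j)$ by $1$. This completes stage $k$.

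The resulting $M$ is a quasianalytic weight of moderate growth, and $[QF_k]_j\le M_j$ on $B(0,k)$ for all $j,k$. Apply Lemma 3 to $u_k=WF_k$, and put $F=\sum\theta_kF_k$. Then $F$ is smooth and $QF\in C^M$, so $WF\in\mathcal A(\mathcal P)$ by (11). But
$$[WF]_{j_k}(a_k)\ge k^{j_k+1}M_{j_k}$$
for large $k$. Hence $WF$ is not $C^M$ near $0$. ∎

## References

[BBC] A. Belotto da Silva, E. Bierstone, M. Chow, *Composite quasianalytic functions*, Compos. Math. 154 (2018); arXiv:1709.06629.

[BBK] A. Belotto da Silva, E. Bierstone, A. Kiro, *Sharp estimates for blowing down functions in a Denjoy–Carleman class*, arXiv:2006.10580.

[BK] A. Belotto da Silva, A. Kiro, *Division and noetherianity in quasianalytic Denjoy–Carleman classes*, arXiv:2610.40265.

[D1] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[D2] L. van den Dries, *T-convexity and tame extensions II*, J. Symbolic Logic 62 (1997), 14–34.

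[HK] S. Hurder, A. Katok, *Differentiability, rigidity and Godbillon–Vey classes for Anosov flows*, Publ. Math. IHÉS 72 (1990), 5–61.

[J] E. Y. Jaffe, *Pathological phenomena in Denjoy–Carleman classes*, Canad. J. Math. 68 (2016), 88–108.

[Jo] J.-L. Journé, *A regularity lemma for functions of several variables*, Rev. Mat. Iberoamericana 4 (1988), 187–193.

[KMR] A. Kriegl, P. W. Michor, A. Rainer, *The convenient setting for non-quasianalytic Denjoy–Carleman differentiable mappings*, J. Funct. Anal. 256 (2009), 3510–3544.

[R] A. Rainer, *Quasianalytic ultradifferentiability cannot be tested in lower dimensions*, arXiv:1810.10767.

[RSW] J.-P. Rolin, P. Speissegger, A. J. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. 16 (2003), 751–777.
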